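# Multi-soliton solutions of the confined hyperbolic Calogero model: a spectral Bogomolny bound, classification and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hyperbolic Calogero model in its integrable box-like trap has multi-soliton solutions described by $M$ complex dual variables. Gon and Kulkarni constructed them numerically and left their stability open. We show that, for $N$ particles, the $(N-M)$-th eigenvalue of the Lax matrix is bounded below by an energy level of a quasi-exactly solvable Schrödinger operator. Equality holds precisely on the $M$-soliton states. We classify these states: they form a symplectic copy of $\mathbb C^M$ in phase space. The bound then gives nonlinear stability for all times, with an estimate linear in the initial perturbation, and also controls small quenches. We identify the remaining Lax eigenvalues with those of the dual system and obtain the exact period of every one-soliton solution in the symmetric trap. The stability of the soliton set extends to the quartic and trigonometric models. All results hold at finite $N$.

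## 1. Introduction

Particles on a line with inverse-square repulsion form one of the basic integrable many-body systems [1, 2]. The hyperbolic version stays integrable in a family of steep external potentials, as shown by Inozemtsev [3] and Polychronakos [4]. Calogero systems also have a first-order dual form [5], in which a few complex variables guide all the particles. This form produces solitons in a harmonic trap [6] and in quartic, trigonometric and hyperbolic traps [7].

Gon and Kulkarni [8] studied the confined hyperbolic Calogero (HC) model in detail. Its Hamiltonian is

$$
H=\frac12\sum_{j=1}^N\Big[p_j^2+W(x_j)^2-g(n-1)W'(x_j)\Big]+\sum_{j<k}\frac{g^2}{\sinh^2(x_j-x_k)},\tag{1}
$$

where

$$
W(x)=A\sinh 2x+B,\qquad n=N-M\ge1,\qquad g,A>0 .
$$

The number $M\ge0$ of dual variables is thus fixed by the trap. We set the length scale $L$ of [8] to one, and restore it by $x\to x/L$, $t\to t/L^2$. The model of [8] has $B=0$. We allow any real $B$, as in [7].

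In [8], soliton initial data were found by numerical relaxation. Their robustness was observed in simulations, and a stability analysis was posed as an open problem. The period of one soliton was computed assuming that the dual variable stays near the real axis. The dual positions are also imperfect labels, since a given choice may correspond to no state or to several [6, 7]. We know of no later work that classifies these solutions or proves their stability.

For translation-invariant wave equations, stability of multi-solitons is often derived from a variational characterization by conserved quantities [9, 10]; see [11] for recent work on the Benjamin–Ono equation. We follow this strategy. For the harmonic trap, suitable spectral inequalities follow from the known action variables [12], and stability is immediate because all orbits share one period. Neither argument is available for (1). We instead compare the classical Lax matrix with Razavy's one-particle quantum problem [13]. Quasi-exact solvability has appeared before in the quantum many-body models [14] and in the description of classical equilibria [15]. Here it gives an inequality on the whole classical phase space.

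In Section 2, we prove this inequality and show that the $M$-soliton states are exactly its cases of equality.

In Section 3, we construct global complex coordinates on phase space. In these coordinates the $M$-soliton states form an affine subspace.

In Section 4, we prove nonlinear stability, first of the soliton manifold and then of individual solutions. We also treat quenches and the other Calogero models.

In Section 5, we relate the integrals of the dual system to those of the particles and compute the one-soliton period. Section 6 contains our conclusions, and two appendices contain the longer calculations.

## 2. Dual system and a lower bound on the Lax spectrum

In this section, we express the soliton condition through the Lax matrix. The phase space is $\Gamma=\{(x,p):x_1<\dots<x_N\}$. The sets $\{H\le\mathcal E\}$ are compact, so solutions exist for all times. Positive constants $c,C$, and the constants in $O(\cdot)$, depend only on the parameters of (1) and on an energy bound $\mathcal E$.

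### 2.1 Multi-soliton states

The dual equations are

$$
\dot x_j-iW(x_j)=-ig\sum_{k\ne j}\coth(x_j-x_k)+ig\sum_{a=1}^M\coth(x_j-z_a),\tag{2}
$$

$$
\dot z_a-iW(z_a)=ig\sum_{b\ne a}\coth(z_a-z_b)-ig\sum_{j=1}^N\coth(z_a-x_j).\tag{3}
$$

It is shown in [7, 8] that their second derivatives decouple. The $x_j$ obey Newton's equations for (1). The $z_a$ obey those of the same Hamiltonian with $M$ particles and with $n-1$ replaced by $n+1$.

Let $\mathcal P_l$ be the complex span of $e^{mx}$, $m=-l,-l+2,\dots,l$. It has dimension $l+1$, and a nonzero element has at most $l$ real zeros. Put

$$
P(x)=\prod_j\sinh(x-x_j),\qquad a_j=p_j-iW(x_j)+ig\sum_{k\ne j}\coth(x_j-x_k).
$$

For $Q\in\mathcal P_M$ define the residual vector

$$
r(Q)_j=\frac{a_jQ(x_j)-igQ'(x_j)}{P'(x_j)}.\tag{4}
$$

When $Q=\prod_a\sinh(x-z_a)$, Eq. (2) with $\dot x_j=p_j$ reads $r(Q)=0$. We therefore call a state an **$M$-soliton** if $r(Q)=0$ for some nonzero $Q\in\mathcal P_M$. The set of these states is denoted by $\Sigma_M$.

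This definition allows dual variables to collide or to reach infinity. We call an $M$-soliton *generic* if the $z_a$ are finite, and distinct from each other and from the $x_j$ modulo $i\pi$. Generic states exist. Choose distinct $z_a$ with $\operatorname{Im}z_a\notin\pi\mathbb Z$ and minimize, as in [7, 8],

$$
\sum_j\Big[\tfrac A2\cosh2x_j+Bx_j+g\log|Q(x_j)|\Big]-g\sum_{j<k}\log\sinh(x_k-x_j).\tag{5}
$$

The critical points of (5) solve the imaginary part of (2), and the real part then defines $p$.

Fix a Euclidean norm on $\mathcal P_M$. We measure the failure of the dual equations by

$$
\sigma=\min_{\|Q\|=1}\|r(Q)\| .
$$

This function is locally Lipschitz on $\Gamma$ and vanishes exactly on $\Sigma_M$.

### 2.2 The Lax matrix and the Razavy levels

Let $X=\operatorname{diag}(x_j)$ and

$$
D_{jk}=\big(p_j-iW(x_j)\big)\delta_{jk}-ig\,\frac{1-\delta_{jk}}{\sinh(x_j-x_k)},\qquad K=D^\dagger D-g(n-1)W'(X).\tag{6}
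$$

Then $D^\dagger=D+2iW(X)$ and $\operatorname{tr}K=2H$. The Hermitian matrix $K$ is a form of the Lax matrix of [4]. The traces of its powers Poisson commute, which we verify in Appendix A. Its eigenvalues $\lambda_1\le\dots\le\lambda_N$ are therefore conserved.

We compare $K$ with the operator

$$
\mathcal S\varphi=-g^2\varphi''+2gW\varphi'-g(n-1)W'\varphi .\tag{7}
$$

The substitution $\varphi=\psi\exp(\int W/g)$ turns $\mathcal S$ into $-g^2\partial_x^2+W^2-gnW'$. For $B=0$ this is Razavy's operator [13], with $g$ in the role of Planck's constant. We have

$$
\mathcal Se^{mx}=(2gBm-g^2m^2)e^{mx}-gA(n-1-m)e^{(m+2)x}-gA(n-1+m)e^{(m-2)x}.\tag{8}
$$

So $\mathcal S$ preserves $\mathcal P_{n-1}$, where it is tridiagonal with negative off-diagonal entries. It has simple real eigenvalues $E_1<\dots<E_n$ there, with real eigenfunctions $h_1,\dots,h_n$. We write $h=h_n$ and

$$
\Delta=\lambda_n-E_n .
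$$

### 2.3 The bound

**Theorem 1.** *Every state satisfies $\lambda_n\ge E_n$. Equality holds if and only if the state is an $M$-soliton, and then $\lambda_k=E_k$ for all $k\le n$. On $\{H\le\mathcal E\}$,*

$$
c\,\sigma^2\le\Delta\le C\sigma^2 .\tag{9}
$$

To prove this, we represent $D$ by interpolation, a device due to Calogero [16]. For $R\in\mathcal P_{N-1}$ let $[R]\in\mathbb C^N$ have components $R(x_j)/P'(x_j)$. The map $R\mapsto[R]$ is bijective, and

$$
\frac{R(x)}{P(x)}=\sum_k\frac{[R]_k}{\sinh(x-x_k)}.\tag{10}
$$

The constant terms of the Laurent series at $x_j$ give

$$
\sum_{k\ne j}\frac{[R]_k}{\sinh(x_j-x_k)}=\frac{R'(x_j)-R(x_j)\sum_{k\ne j}\coth(x_j-x_k)}{P'(x_j)} .
$$

Hence $(D[R])_j=\big(a_jR(x_j)-igR'(x_j)\big)/P'(x_j)$.

Now take $R=\varphi Q$ with $\varphi\in\mathcal P_{n-1}$ and $Q\in\mathcal P_M$, and write $r=r(Q)$. At any state,

$$
D[\varphi Q]=-ig[\varphi'Q]+\varphi(X)\,r .\tag{11}
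$$

Apply $D^\dagger=D+2iW(X)$ and use (11) again with $\varphi'$ in place of $\varphi$. This gives

$$
K[\varphi Q]=[(\mathcal S\varphi)Q]+\big(D^\dagger\varphi(X)-ig\varphi'(X)\big)r .\tag{12}
$$

For $f=[hQ]$, Eqs. (11) and (12) yield

$$
\langle f,(K-E_n)f\rangle=\|h(X)r\|^2+ig\langle[h'Q],h(X)r\rangle-ig\langle[hQ],h'(X)r\rangle .
$$

The last two terms cancel because $h$ is real. We obtain the identity

$$
\big\langle[hQ],(K-E_n)[hQ]\big\rangle=\|h(X)\,r(Q)\|^2 .\tag{13}
$$

**Lower estimate.** The vectors $[hQ]$ form a space of dimension $M+1$. The first $n$ eigenvectors of $K$ span a space of dimension $N-M$. The two spaces share a unit vector $f=[hQ]$, and (13) gives

$$
0\le\|h(X)r\|^2\le\Delta .\tag{14}
$$

This proves $\lambda_n\ge E_n$.

A particle may sit at a zero of $h$, so (14) alone does not control $r$. The spectral measure of $K-E_n$ in the vector $f$ is supported in $[\nu,\Delta]$, where $\nu=\lambda_1-E_n$. Its mean lies in $[0,\Delta]$. Integrating the inequality $y^2\le(\Delta+\nu)y-\nu\Delta$, valid on $[\nu,\Delta]$, we find

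$$
\|(K-E_n)f\|^2\le\max(\Delta^2,-\nu\Delta)\le\Delta\,\|K-E_n\| .
$$

Eqs. (12) and (14) now give

$$
g\|h'(X)r\|\le\big(\|K-E_n\|^{1/2}+\|D\|\big)\sqrt\Delta .
$$

Since $h$ solves a regular second-order equation, $h^2+h'^2>0$ on the real line. Thus $\|r\|\le C\sqrt\Delta$. The norms $\|[hQ]\|$ and $\|Q\|$ are uniformly comparable on $\{H\le\mathcal E\}$, so $\sigma^2\le C\Delta$.

**Upper estimate.** Since $\Delta$ is bounded on $\{H\le\mathcal E\}$, we may assume that $\sigma$ is small. Choose $Q$ with $\|Q\|=1$ and $\|r(Q)\|=\sigma$, and put $f_k=[h_kQ]$. The norms of these vectors are bounded above and below.

By (12), $(K-E_k)f_k=O(\sigma)$. As $K$ is Hermitian and the $E_k$ are distinct, $\langle f_k,f_l\rangle=O(\sigma)$ for $k\ne l$. By (13), $\langle f_n,(K-E_n)f_n\rangle=O(\sigma^2)$. For $f=\sum_k\beta_kf_k$ and $\beta'=(\beta_1,\dots,\beta_{n-1})$, it follows that

$$
\langle f,(K-E_n)f\rangle\le-c|\beta'|^2+C\sigma|\beta'||\beta_n|+C\sigma^2|\beta_n|^2\le C\sigma^2\|f\|^2 .
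$$

These vectors fill a space of dimension $n$, so the min-max principle gives $\Delta\le C\sigma^2$. This proves (9) and the equality criterion.

Finally, if $r(Q)=0$, then (12) shows that $E_1,\dots,E_n$ are eigenvalues of $K$. Since $\lambda_n=E_n$, they are the lowest $n$ eigenvalues. ∎

## 3. Classification of multi-soliton solutions

In this section, we replace the dual positions by labels that are valid globally. We use the eigenvalues of $D$. For $W=0$ they are Ruijsenaars' action variables [17], while in the trap they are complex and move in time. Put

$$
\chi(s)=\det(s-D),\qquad \chi_0(s)=\prod_{m\in J}(s+igm),\qquad J=\{1-n,3-n,\dots,n-1\}.
$$

**Theorem 2.** *The coefficients of $\chi$ define a real-analytic diffeomorphism $\Gamma\to\mathbb C^N$. A state lies in $\Sigma_M$ if and only if $\chi_0$ divides $\chi$, and its dual polynomial $Q$ is then unique up to scale. Thus each monic complex polynomial $\chi/\chi_0$ of degree $M$ corresponds to exactly one $M$-soliton. The set $\Sigma_M$ is a symplectic submanifold diffeomorphic to $\mathbb C^M$.*

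### 3.1 Complex coordinates on phase space

Let $U=e^{2X}$ and $v=(e^{x_j})_j$. From (6),

$$
[U,D]=[U,D^\dagger]=2ig(U-vv^\dagger),\qquad [D^\dagger,D]_{jk}=4gA(1-\delta_{jk})\cosh(x_j+x_k).\tag{15}
$$

We first show that *no eigenvector of $D^\dagger$ is orthogonal to $v$*. Suppose that $D^\dagger\phi=s\phi$ and $v^\dagger\phi=0$ with $\phi\neq0$. Then (15) gives $D^\dagger U\phi=(s-2ig)U\phi$.

The imaginary part of an eigenvalue of $D^\dagger$ is the mean of $W(X)$ in the eigenvector. So this mean is smaller by $2g$ in $U\phi$ than in $\phi$. But passing from $\phi$ to $U\phi$ multiplies the weights $|\phi_j|^2$ by the increasing function $e^{4x_j}$. By Chebyshev's sum inequality, this cannot lower the mean of the increasing function $W$. We have reached a contradiction.

It follows that all eigenspaces of $D^\dagger$, and hence of $D$, are one-dimensional. In particular, no nonzero polynomial of degree less than $N$ annihilates $D$.

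In Appendix A we compute, for polynomials $\xi,\eta$ and $F=\xi'(D)$,

$$
\{\operatorname{tr}\xi(D),\operatorname{tr}\eta(D)\}=0,\qquad
\{\operatorname{tr}\xi(D),\overline{\operatorname{tr}\xi(D)}\}=-2iA\operatorname{tr}\big(UF^\dagger F+U^{-1}FF^\dagger\big).\tag{16}
$$

The last trace is positive when $1\le\deg\xi\le N$. Therefore the Poisson matrix of $\operatorname{tr}D,\dots,\operatorname{tr}D^N$ and their conjugates is invertible. The map $\Gamma\to\mathbb C^N$ is a local diffeomorphism.

The map is also proper. Since $|W(x_j)|\le\|D\|$, Eq. (15) implies

$$
\|[D^\dagger,D]\|+\|W'(X)\|\le C(1+\|D\|),\tag{17}
$$

with $C$ independent of the energy. If $\|D\|\to\infty$ with bounded spectrum, a limit point of $D/\|D\|$ would be a normal nilpotent matrix of norm one. This is impossible, so bounded spectrum implies bounded $D$. A bound on $D$ bounds $p_j$, $x_j$ and $1/\sinh(x_j-x_k)$, and hence confines the state to a compact set.

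A proper local diffeomorphism from the connected space $\Gamma$ to $\mathbb C^N$ is a covering. As $\mathbb C^N$ is simply connected, it is a diffeomorphism.

### 3.2 The soliton manifold

If $r(Q)=0$, Eq. (11) gives $D[e^{mx}Q]=-igm[e^{mx}Q]$ for all $m\in J$. So $\chi_0$ divides $\chi$. The polynomial $Q$ is unique up to scale because the eigenspaces are one-dimensional.

Conversely, suppose that $\chi_0$ divides $\chi$. Let $Df=-igm f$ with $m,m+2\in J$. By (15),

$$
\big(D+ig(m+2)\big)Uf=2ig\,(v^\dagger f)\,v .
$$

Pair this equation with a left eigenvector of $D$ for the eigenvalue $-ig(m+2)$. That vector is not orthogonal to $v$, so $v^\dagger f=0$. Then $Uf$ is an eigenvector for $-ig(m+2)$.

Start from an eigenvector $f=[R]$ with $m=1-n$ and iterate. We obtain $v^\dagger U^lf=0$ for $0\le l\le n-2$. For large positive $x$, Eq. (10) becomes

$$
\frac RP=2\sum_{l\ge0}e^{-(2l+1)x}\,v^\dagger U^lf=O\big(e^{-(2n-1)x}\big).
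$$

Hence $R=e^{(1-n)x}Q$ with $Q\in\mathcal P_M$, and (11) gives $r(Q)=0$.

Thus $\Sigma_M$ is defined by the $n$ independent affine equations

$$
G_m:=\chi(-igm)=0,\qquad m\in J .
$$

By (16), the Poisson matrix of the $G_m$ and $\overline{G_m}$ is invertible, so $\Sigma_M$ is symplectic. ∎

We record two consequences. First, the line spanned by $Q$ varies analytically on the connected manifold $\Sigma_M$. Generic states exist, so they are open and dense in $\Sigma_M$.

Second, by (11) the matrix $D+igm$ has a singular value of size $O(\sigma)$. Hence $|G_m|\le C\sigma$. Near $\Sigma_M$, the norm $|G|$ is comparable to the Euclidean distance from $\Sigma_M$, while $\sigma$ is Lipschitz and vanishes on $\Sigma_M$. By compactness,

$$
c\,\sigma(\gamma)\le\operatorname{dist}(\gamma,\Sigma_M)\le C\sigma(\gamma)\qquad\text{whenever }H(\gamma)\le\mathcal E .\tag{18}
$$

## 4. Nonlinear stability

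In this section, we use $\Delta$ as a Lyapunov function. Perturbations are arbitrary in all $2N$ directions of phase space.

**Theorem 3.**

*(a) Every solution $\gamma(t)$ with $H\le\mathcal E$ satisfies*

$$
\operatorname{dist}(\gamma(t),\Sigma_M)\le C\operatorname{dist}(\gamma(0),\Sigma_M)\qquad\text{for all }t\in\mathbb R .\tag{19}
$$

*(b) Let $\gamma_*\in\Sigma_M$. Let $\mathcal T$ be the connected component through $\gamma_*$ of the set of states with the same Lax spectrum. Then $\mathcal T$ consists of $M$-solitons, and it is compact, invariant and Lyapunov stable.*

*(c) For all $\gamma_*$ outside a closed subset of $\Sigma_M$ of measure zero, $\mathcal T$ is an $M$-dimensional torus with linear flow. Solutions starting near it satisfy $\operatorname{dist}(\gamma(t),\mathcal T)\le C_{\mathcal T}\operatorname{dist}(\gamma(0),\mathcal T)$ for all $t$.*

### 4.1 Stability of the soliton manifold

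By (9) and (18), the conserved quantity $\Delta$ is comparable to $\operatorname{dist}(\cdot,\Sigma_M)^2$ on $\{H\le\mathcal E\}$. This proves (a).

### 4.2 Stability of individual solutions

The isospectral set of $\gamma_*$ lies in $\Sigma_M$ by Theorem 1. It is compact and real-analytic, so it has finitely many components. On the boundary of a small neighbourhood of $\mathcal T$, the spectrum differs from that of $\gamma_*$ by at least a fixed positive amount. A solution starting close enough to $\mathcal T$ cannot reach this boundary. This proves (b).

For (c), the case $M=0$ is (a), so let $M\ge1$. Put $I=(\operatorname{tr}K,\dots,\operatorname{tr}K^M)$. On $\Sigma_M$ these functions determine the whole spectrum. Their flows preserve $\Delta$, and hence the symplectic manifold $\Sigma_M$. Their restrictions to $\Sigma_M$ are therefore in involution.

We must show that these restrictions are independent. Using Theorem 2, take the soliton with

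$$
\chi/\chi_0=\prod_{a=1}^M(s-\rho d_a),
$$

where $d$ is real and lies in a small cube around $(1,\dots,M)$. Let $\rho\to\infty$. The argument after (17) gives $\|D\|=O(\rho)$. It also shows that every limit point of $D/\rho$ is normal, with eigenvalues $d_1,\dots,d_M$ and $n$ zeros.

By (6) and (17), $\lambda_{n+a}/\rho^2\to d_a^2$ uniformly on the cube. For large $\rho$, Brouwer's degree shows that the values of $(\lambda_{n+1},\dots,\lambda_N)$ fill an open set. Hence $I(\Sigma_M)$ has nonempty interior. By Sard's theorem, $I|_{\Sigma_M}$ has a regular point, and by analyticity its critical points have measure zero.

The map $I|_{\Sigma_M}$ is proper, so its critical values form a closed set of measure zero. Their preimage is then also closed and of measure zero. Outside this preimage, $\mathcal T$ is a torus with linear flow by the Liouville–Arnold theorem.

Along such a torus, $(G,I)$ is a submersion. In a neighbourhood of it, $\operatorname{dist}(\gamma,\mathcal T)$ is therefore comparable to

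$$
\sqrt{\Delta(\gamma)}+|I(\gamma)-I(\gamma_*)| .
$$

This quantity is conserved, and by (b) the solution stays in that neighbourhood. This proves (c). ∎

### 4.3 Small quenches

The simulations of [8] show solitons breaking up after large sudden changes of $g$. Small changes cannot move the system far from $\Sigma_M$, however long one waits.

Start on $\Sigma_M$, and change $g,A,B$ in (1) by at most a small $\varepsilon$. Let $\sigma'$ be the residual for the new parameters. Then $|\sigma'-\sigma|\le C\varepsilon$ on compact sets, so $\sigma'(0)\le C\varepsilon$. The constants in (9) are locally uniform in the parameters, which gives $\sigma'(t)\le C\varepsilon$ along the new flow. By (18),

$$
\operatorname{dist}(\gamma(t),\Sigma_M)\le C\varepsilon\qquad\text{for all }t\ge0 .
$$

### 4.4 Quartic and trigonometric traps

The other models of [7] are obtained by replacing $\sinh x$ with $x$ or $\sin x$. Then $W$ is a nonconstant real polynomial of degree at most two, or $A\sin2x+B$ on the circle. The space $\mathcal P_l$ becomes the polynomials of degree at most $l$, or the span of $e^{imx}$, $m=-l,-l+2,\dots,l$.

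The energy sets are again compact, $\mathcal S$ preserves $\mathcal P_{n-1}$, and (10)–(12) hold unchanged. The spectrum of $K$ is conserved, by analytic continuation and a scaling limit [4].

Suppose that $\Sigma_M$ is not empty. By (12), the restriction of $\mathcal S$ to $\mathcal P_{n-1}$ is similar to a Hermitian matrix. Its real eigenvalues are simple: two independent eigenfunctions for one eigenvalue would have Wronskian proportional to $\exp(2\int W/g)$, which is not an algebraic or trigonometric polynomial.

The proof of Theorem 1 now applies word for word and gives $\sigma(t)\le C\sigma(0)$. Hence $\Sigma_M$ is Lyapunov stable in these models whenever it is nonempty. We also obtain a necessary condition for solitons to exist: all eigenvalues of $\mathcal S$ on $\mathcal P_{n-1}$ must be real.

## 5. Dynamics of the dual variables

In this section, we return to (1) and interpret the $M$ eigenvalues that Theorem 1 leaves free.

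### 5.1 Integrals of the dual system

Solve (2) and (3) starting from a generic $M$-soliton. The $x_j$ obey Newton's equations with real initial data, so they follow the real trajectory. By uniqueness of $Q$, the $z_a(t)$ are its zeros along this trajectory. Put $Z=\operatorname{diag}(z_a)$ and

$$
\tilde D_{ab}=\big(\dot z_a-iW(z_a)\big)\delta_{ab}-ig\frac{1-\delta_{ab}}{\sinh(z_a-z_b)},
$$

$$
\tilde K=\tilde D\big(\tilde D+2iW(Z)\big)-g(n+1)W'(Z).
$$

We show in Appendix B that

$$
\chi(s)=\chi_0(s)\det(s-\tilde D),\qquad
\det(\lambda-K)=\prod_{k=1}^n(\lambda-E_k)\,\det(\lambda-\tilde K).\tag{20}
$$

So the dual Lax matrix $\tilde K$ has the real eigenvalues $\lambda_{n+1},\dots,\lambda_N\ge E_n$, although the dual motion is complex.

### 5.2 One soliton and its exact period

Take $M=1$ and $B=0$, and write $\lambda=\lambda_N$. Eq. (8) gives $\sum_kE_k=-g^2n(n^2-1)/3$. Thus (20) becomes

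$$
\lambda=2H+\tfrac13g^2N(N-1)(N-2)=\dot z^2+A^2\sinh^22z-2AgN\cosh2z .\tag{21}
$$

**Theorem 4.** *On $\Sigma_1$ we have $\lambda\ge2AgN$. Equality holds at a single equilibrium, where $z=i\pi/2$. Each $\lambda>2AgN$ corresponds to exactly one orbit, which is periodic and orbitally stable. With*

$$
\Omega=\sqrt{\lambda+A^2+g^2N^2},\qquad\omega^2=(\Omega+A)^2-g^2N^2,\qquad\mu^2=\frac{(\Omega-A)^2-g^2N^2}{\omega^2},
$$

*the dual variable and the minimal period are*

$$
\tanh z(t)=\sqrt{\frac{\Omega+gN-A}{\Omega+gN+A}}\;\operatorname{sn}\big(\omega(t-t_0),\mu\big),\qquad
T=\frac4\omega\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-\mu^2\sin^2\theta}} .\tag{22}
$$

*Here $\mu$ is the elliptic modulus and $t_0$ is a complex constant.*

To prove this, write $Q\propto\sinh x-\tau\cosh x$, with $\tau=\tanh z$ in the Riemann sphere. A zero of $Q$ at $x_j$ would be double by (4), which is impossible. So the only non-generic states have $\tau=\pm1$.

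For $\tau=\pm1$ or $\tau=\infty$, the function (5) is strictly convex. Each of these values therefore belongs to exactly one state. In terms of $\tau$, Eq. (21) reads

$$
\dot\tau^2=\big[(\Omega+gN-A)-(\Omega+gN+A)\tau^2\big]\big[(\Omega-gN+A)-(\Omega-gN-A)\tau^2\big].\tag{23}
$$

By continuity this also holds at $\tau=\pm1$, where it gives $\dot\tau^2=-4A^2$. These two states are not equilibria.

By Theorem 2 and (20), $d=\dot z-iA\sinh2z$ extends to a global coordinate on $\Sigma_1\cong\mathbb C$. Since $\Sigma_1$ is symplectic and invariant, the critical points of $H|_{\Sigma_1}$ are equilibria. At an equilibrium, $\dot z=\ddot z=0$, so

$$
\sinh2z\,(A\cosh2z-gN)=0 .
$$

If the second factor vanishes, then $\lambda=-A^2-g^2N^2$. This contradicts $\lambda\ge E_n\ge-g^2$. The last inequality holds because (8) can be symmetrized without changing its diagonal, which contains $0$ or $-g^2$. Hence $\sinh2z=0$ and $d=0$. So $H|_{\Sigma_1}$ has only one critical point, its minimum.

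The state with $Q=\cosh x$ is unique, and hence symmetric under $x\to-x$. By (3) it has $\dot z=ig\sum_j\tanh x_j=0$, so $d=0$. It is therefore the minimum, and (21) gives $\lambda=2AgN$ there.

Every higher level set is a finite union of circles, each enclosing the minimum. Two such circles would bound an annulus containing another critical point. So each level is a single periodic orbit. It is a regular level set, and the estimate of Theorem 3(c) applies to it.

On this orbit $\Omega>A+gN$, so $0<\mu<1$. The pair $(z,\dot z)$ determines $d$, and hence the state. Thus $\tau$ is a nonconstant analytic solution of (23), which is the Jacobi function in (22). The state has the same minimal real period as this function. ∎

No assumption on $\operatorname{Im}z$ enters (22), and the period is expressed through the energy alone. At small amplitude the frequency tends to $2\sqrt{A(A+gN)}$.

## 6. Conclusions and outlook

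We have shown that the $M$-soliton solutions of the confined HC model are the global minimizers of one conserved quantity, the Lax eigenvalue $\lambda_{N-M}$. On them, the lowest $N-M$ Lax eigenvalues are frozen at the Razavy levels, and the others belong to the dual system. These states form a symplectic copy of $\mathbb C^M$. They are nonlinearly stable for all times, which answers the stability question of [8] for the particle system.

Several questions remain. Our constants depend on $N$, and uniform estimates would be needed to pass to the collective field theory. For $M\ge2$, the exceptional isospectral sets are stable by Theorem 3(b), but we have not determined whether they are all tori. For the quartic trap, it would be useful to know when reality of the spectrum of $\mathcal S$ is also sufficient for solitons to exist.

## Appendix A: Poisson brackets

Let $\Lambda=D+iW(X)$ be the Hermitian part of $D$, and put $Y=\frac12U^{-1}\Lambda$. By (15), $[U,Y]-ig$ has rank one. The diagonal entries $e^{2x_j}$ and $\frac12p_je^{-2x_j}$ are canonical coordinates.

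We use the standard Calogero–Moser reduction [18, 19]. It states that the canonical bracket of two conjugation-invariant functions of such a pair equals the matrix bracket $\operatorname{tr}(\partial_U\Phi\,\partial_Y\Psi-\partial_Y\Phi\,\partial_U\Psi)$.

Write

$$
d\Phi=\operatorname{tr}\big(a\,d\Lambda+b_+dU+b_-d(U^{-1})\big),
$$

and use hats for the coefficients of $d\Psi$. Substituting $\Lambda=2UY$ gives

$$
\tfrac12\{\Phi,\Psi\}=\operatorname{tr}\Big(\Lambda[a,\hat a]+U(b_+\hat a-\hat b_+a)-U^{-1}(\hat ab_--a\hat b_-)\Big).\tag{24}
$$

Below, $W=\frac A2(U-U^{-1})+B$ and $W'=A(U+U^{-1})$. We also set $D=\Lambda-iW$ and $D^\dagger=\Lambda+iW$.

**Traces of $D$.** For $\Phi=\operatorname{tr}\xi(D)$ we have $a=F$ and $b_\pm=\mp\frac{iA}2F$. If $\Psi=\operatorname{tr}\eta(D)$, all terms of (24) vanish because polynomials in $D$ commute.

If $\Psi=\overline\Phi$, then $\hat a=F^\dagger$ and $\hat b_\pm=\pm\frac{iA}2F^\dagger$. Since $F$ commutes with $D$, we have $\operatorname{tr}\Lambda[F,F^\dagger]=i\operatorname{tr}W[F,F^\dagger]$. Therefore

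$$
\tfrac12\{\Phi,\overline\Phi\}=\tfrac{iA}2\operatorname{tr}\Big((U-U^{-1})[F,F^\dagger]-(U+U^{-1})(FF^\dagger+F^\dagger F)\Big),
$$

which is (16).

**Traces of $K$.** We check the involution result of [4] in our normalization. Put $\kappa=g(n-1)$. For $\Phi=\operatorname{tr}\xi(K)$, let $F=\xi'(K)$, $s=DF$ and $t=FD^\dagger$. Then

$$
a=s+t,\qquad b_\pm=\pm\tfrac{iA}2(s-t)-\kappa AF .
$$

For a second such function, $F$, $\hat F$ and $K$ commute. Define

$$
\langle\!\langle N_1\rangle\!\rangle=FN_1\hat F-\hat FN_1F
$$

for any matrix $N_1$. Then $\operatorname{tr}N_1\langle\!\langle N_2\rangle\!\rangle$ is antisymmetric in $N_1,N_2$, and it vanishes if either matrix is $K$ or $1$.

Using $D^\dagger D=K+\kappa W'$, we find

$$
s\hat t=\hat st,\qquad t\hat s-\hat ts=\kappa\langle\!\langle W'\rangle\!\rangle .
$$

The terms of (24) that do not involve the summands $-\kappa AF$ and $-\kappa A\hat F$ add up to

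$$
\operatorname{tr}\Big(D^\dagger[s,\hat s]+D[t,\hat t]+\kappa\big(\Lambda-\tfrac i2W'\big)\langle\!\langle W'\rangle\!\rangle\Big).
$$

The first two terms give $\operatorname{tr}D^\dagger D\langle\!\langle D+D^\dagger\rangle\!\rangle=2\kappa\operatorname{tr}W'\langle\!\langle\Lambda\rangle\!\rangle$. The third gives $-\kappa\operatorname{tr}W'\langle\!\langle\Lambda\rangle\!\rangle$. The remaining terms of (24) are

$$
-\kappa A\operatorname{tr}\big(U\langle\!\langle D\rangle\!\rangle+U^{-1}\langle\!\langle D^\dagger\rangle\!\rangle\big)
=-\kappa\operatorname{tr}W'\langle\!\langle\Lambda\rangle\!\rangle+2i\kappa\operatorname{tr}(W-B)\langle\!\langle W\rangle\!\rangle .
$$

The last trace vanishes, so the total is zero.

## Appendix B: Factorization of the Lax spectrum

At a generic $M$-soliton, define $\Theta_{aj}=1/\sinh(z_a-x_j)$. By (10), $(\Theta[R])_a=R(z_a)/P(z_a)$. The kernel of $\Theta$ is thus $\{[\varphi Q]:\varphi\in\mathcal P_{n-1}\}$, and $\Theta$ is onto.

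By (11) and (12), $D$ and $K$ preserve this kernel. Their characteristic polynomials on it are $\chi_0$ and $\prod_k(\lambda-E_k)$. To prove (20), it suffices to show that $\Theta D=\tilde D\Theta$ and $\Theta K=\tilde K\Theta$.

Let $f=[R]$, $\psi=R/P$ and $y=\Theta f$. Define $R_1$ by

$$
\frac{R_1}P=ig\Big[\psi\Big(\frac{Q'}Q-\frac{P'}P\Big)-\psi'-\sum_b\frac{y_b}{\sinh(x-z_b)}\Big].\tag{25}
$$

The poles at the $z_b$ cancel. The function $R_1$ is entire, with the periodicity and growth of an element of $\mathcal P_{N-1}$, so it belongs to that space.

Since $r(Q)=0$, we have $R_1(x_j)=a_jR(x_j)-igR'(x_j)$. Hence $[R_1]=Df$. Evaluating (25) at $z_a$ and using (3) gives $\Theta D=\tilde D\Theta$.

Now put $w=(e^{-x_j})_j$, $\tilde v=(e^{z_a})_a$ and $\tilde w=(e^{-z_a})_a$. The leading terms of (25) as $x\to\pm\infty$ give

$$
v^\dagger(iD-\kappa)=g\,\tilde v^{\mathsf T}\Theta,\qquad w^\dagger(iD+\kappa)=g\,\tilde w^{\mathsf T}\Theta .
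$$

Directly from the definition of $\Theta$,

$$
\Theta U=e^{2Z}\Theta-2\tilde vv^\dagger,\qquad\Theta U^{-1}=e^{-2Z}\Theta+2\tilde ww^\dagger .
$$

We insert these relations into

$$
K=D^2+2iBD+AU(iD-\kappa)-AU^{-1}(iD+\kappa)
$$

and obtain

$$
\Theta K=\Big[\big(\tilde D+2iW(Z)\big)\tilde D-\kappa W'(Z)-2gA\big(\tilde v\tilde v^{\mathsf T}+\tilde w\tilde w^{\mathsf T}\big)\Big]\Theta .
$$

As in (15),

$$
2i[W(Z),\tilde D]=2gA\big(\tilde v\tilde v^{\mathsf T}+\tilde w\tilde w^{\mathsf T}\big)-2gW'(Z).
$$

The matrix in square brackets is therefore $\tilde K$, which proves (20).
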